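\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
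\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mb}{\bar{\mathbf{m}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\df}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large Estimating Peer Effects Using Partial Data on Networks of Any Size}

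\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
Abstract
\end{center}

\noindent We study the linear-in-means model when the network is sampled, censored, or misclassified. \citet{BH} show that a simulated GMM estimator is consistent and asymptotically normal when there are many groups of bounded size and a high-level identification condition holds. We remove the bound on group sizes. The conclusion holds for any number of groups, including a single sparse or dense network, with a fixed number of draws, as long as no individual is too central. This proviso is automatic in their logit model with a bounded index, and its moment exponent is sharp. We then show that their moment condition can have a spurious root, and propose a least squares estimator based on two draws. Under the three sampling schemes, its identification condition is exactly the rank condition for a fully observed network.

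\medskip
\noindent\textit{JEL Codes: C31, C36, C51}

\noindent Keywords: Social networks, Peer effects, Missing links, Large networks, Simulation estimators

\section{Introduction}

Researchers who estimate peer effects rarely see the whole network. Surveys ask about a sample of pairs, cap the number of friends, or record links with error. \citet{BH}, hereafter BH, offer a common treatment of these problems. They fit a network formation model, draw a few networks from it, and use the draws in a simulated generalized method of moments (SGMM). Their Theorem~1 states that the SGMM is consistent and asymptotically normal for any fixed number of draws.

That theorem has two important limits. First, the population must consist of many independent groups of bounded size. This leaves out a single large network, and also a few large schools or villages. Second, identification is assumed. The moment condition is nonlinear in the peer effect, and BH support the uniqueness of its root with simulations. It is thus left open when partial network data are enough to estimate peer effects.

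In this paper, we remove both limits. Theorem~\ref{th:main} shows that the SGMM is $\sqrt n$-consistent and asymptotically normal, where $n$ is the number of individuals, with no restriction on the number or the sizes of the groups. The network may be directed or undirected, sparse or dense, and the peer effect $\alpha$ may take any value in $(-1,1)$. In place of bounded groups, we ask that Katz--Bonacich centralities have a bounded moment of some order above two. This holds for bounded groups, and for the logit model of BH at any size and density when its index is bounded. A second moment is not enough (Proposition~\ref{pr:sharp}).

We next show that the SGMM moment condition can have a second root even though the model is identified (Proposition~\ref{pr:root}). Theorem~\ref{th:main} therefore also covers a simulated least squares (SLS) estimator, which needs two draws and a weaker identification condition. Theorem~\ref{th:id} characterizes this condition. For sampled, censored, and misclassified networks with link probabilities of comparable size, it is \emph{equivalent} to the rank condition that one would impose with the network in hand. When expected degrees are bounded, it says that the intercept $c$ and the vector $\alpha\bbe+\bga$ are not both zero. Here $\bbe$ and $\bga$ are the individual and contextual effects.

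Our work relates to three parts of the literature.

\emph{Partial data on many networks:} \citet{CL} correct the bias due to sampling, and \citet{Griffith} studies censoring. \citet{LQT25} handle misclassified links without a formation model, by an adjusted two-stage least squares estimator. They extend it to one network made of blocks with vanishing rates of links across blocks. We keep the formation model, as BH do, and need no block structure.

\emph{Partial data on large networks:} \citet{LQT24} show that errors can be ignored when they are rare enough. \citet{Herstad} studies a two-step estimator for one large network with degree heterogeneity. \citet{HL} obtain $\sqrt n$-normal estimators by replacing a noisy network with an estimate of its low-rank expectation. Their theory calls for fairly dense networks and does not cover censoring. \citet{SZ} impute links nonparametrically from egocentric samples and derive consistency and rates. These last three papers allow latent heterogeneity in link formation that we do not. Our results, on the other hand, cover bounded degrees with a fixed share of the links missing. In that case, an individual's peer average never settles near its expectation. We are not aware of an earlier equivalence between identification with partial and with complete network data.

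\emph{Methods:} Estimation with a fixed number of draws goes back to \citet{McFadden}. The SLS criterion is the bias-corrected one of \citet{LOV}, applied to network draws. Our central limit theorem controls second differences, in the spirit of \citet{Chatterjee}; see \citet{LL} for other limit theorems for autoregressions on sparse random graphs. We bound centralities by revealing the network along random walks, a device used by \citet{BCS}. The identification proof joins the arguments of \citet{BDF} on short paths and isolated individuals with unbiased link measures of the kind used by \citet{LQT25}.

The paper proceeds as follows. Section~\ref{sec:model} sets out the model. Section~\ref{sec:est} presents the estimators, their limit distribution, and a method of inference. Section~\ref{sec:id} studies identification, and Section~\ref{sec:end} concludes. Proofs are in the appendices.

\section{The Model}\label{sec:model}

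There are $n$ individuals in $M\ge1$ groups, and group $m$ has $N_m$ members. We stack the groups. Thus $\by$ is the vector of outcomes, $\bX$ is the matrix of characteristics with rows $\bx_i'$, and $\beps$ is the vector of errors. The $n\times n$ adjacency matrix $\bA$ has binary entries $a_{ij}$, a zero diagonal, and no links across groups.

We condition on $\bX$ throughout. The design may change with $n$, and limits are taken as $n\to\infty$. The letter $C$ denotes positive constants that do not depend on $n$. We write $|\cdot|$ for the Euclidean norm, and $\|\bw\|_n^2=n^{-1}\E|\bw|^2$ for a random $n$-vector $\bw$.

\begin{assumption}[Cells]\label{as:cells}
Each group is divided into cells of at most $L$ individuals, with $L$ fixed. Each ordered pair $(i,j)$ is assigned to the cell of $i$ or to the cell of $j$. Let $\bA_u$ collect the link indicators assigned to cell $u$, and let $\beps_u$ collect the errors of its members. The researcher observes $\by$, $\bX$, and network information $\cA=(\cA_u)_u$. The triples $(\bA_u,\cA_u,\beps_u)$ are independent across $u$.
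\end{assumption}

Unlike groups, cells may be linked to one another. Taking cells equal to groups gives the framework of BH. A single directed network with independent rows is obtained with one-person cells, by assigning $(i,j)$ to $i$. For an undirected network with independent links, assign $(i,j)$ and $(j,i)$ to $\min\{i,j\}$.

\subsection{The Linear-in-Means Model}

Let $n_i=\sum_j a_{ij}$. Let $\bG$ have entries $g_{ij}=a_{ij}/n_i$, with a row of zeros when $n_i=0$. Outcomes satisfy
\begin{equation}\label{eq:lim}
\by=c\one+\bX\bbe+\alpha\bG\by+\bG\bX\bga+\beps
\end{equation}
at the true value $\bth_0$ of $\bth=(\alpha,c,\bbe',\bga')'$. The mean outcome on a given network is
\[
\bmu(\bth,\bG)=(\bI-\alpha\bG)^{-1}(c\one+\bX\bbe+\bG\bX\bga).
\]

\begin{assumption}[Exogeneity and moments]\label{as:exo}
The entries of $\bX$ are uniformly bounded. The point $\bth_0$ is interior to a compact set $\Theta$ on which $|\alpha|\le\bar\alpha<1$. We have $\E[\beps\mid\bA,\cA]=\zero$, and $\E[|\varepsilon_i|^\nu\mid\bA,\cA]\le C$ for some $\nu>2$.
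\end{assumption}

\subsection{The Network Formation Model}

Theorem~\ref{th:main} needs no particular formation model. The following class is our leading case.

\begin{definition}\label{def:reg}
The network is \emph{regular} if the following hold. Every $N_m\ge3$. Links are independent, and either undirected, or directed and assigned to the cell of the sender. There are numbers $d_m\ge1$ such that, for $i\ne j$ in group $m$,
\[
\frac{d_m}{CN_m}\le P(a_{ij}=1)\le\min\Big\{\frac{Cd_m}{N_m},\,1-\frac1C\Big\}.
\]
\end{definition}

Thus $d_m$ is the order of the expected degree. The logit model of BH with a bounded index is regular with $d_m=N_m$. Subtracting $\log N_m$ from the index gives a sparse regular network, with $d_m=1$.

\subsection{Using Partial Information}

As in BH, networks are simulated conditionally on a summary $\kappa(\cA)=(\kappa_u(\cA_u))_u$ of the network information. The distribution of $\bA_u$ given $\kappa_u(\cA_u)$ is $p_u(\cdot\mid\kappa_u(\cA_u),\brho_0)$. The family $p_u$ is known, and $\brho$ has fixed dimension. Put $\ell_u(\brho)=\log p_u(\bA_u\mid\kappa_u(\cA_u),\brho)$.

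\begin{assumption}[First stage]\label{as:first}
(i) An estimator $\hat\brho$, computed from $\cA$, satisfies
\[
\sqrt n(\hat\brho-\brho_0)=\bet_n+\bar\bpsi_n+o_p(1),\qquad \bar\bpsi_n=n^{-1/2}\sum_u\bpsi_u .
\]
Here $\bet_n$ is a function of $\kappa(\cA)$ with $\bet_n\to_d N(\zero,\bV_\rho)$, and $\bpsi_u$ is a function of $\cA_u$ with $\E[\bpsi_u\mid\kappa(\cA)]=\zero$.

(ii) The support of $p_u$ does not depend on $\brho$, and $\ell_u$ is twice differentiable in a fixed ball around $\brho_0$. There are variables $K_u$, with $\sum_u\E K_u^\nu\le Cn$, that bound $|\bpsi_u|$, $|\nabla\ell_u(\brho_0)|$, and $|\nabla^2\ell_u(\brho_0)|$. On that ball, $|\nabla^2\ell_u(\brho)-\nabla^2\ell_u(\brho_0)|\le K_u\,\omega(|\brho-\brho_0|)$ for a fixed function with $\omega(0+)=0$.
\end{assumption}

When $\kappa$ is the identity, part (i) says only that $\sqrt n(\hat\brho-\brho_0)$ is asymptotically normal, which is the counterpart of Assumption~5 in BH. For other $\kappa$, the estimator $\hat\brho$ uses information that the draws ignore, and a joint limit is needed. Part (i) then covers asymptotically linear estimators.\footnote{Apart from this representation, two of our regularity conditions are somewhat stronger than those of BH. We bound the moments of the errors conditionally on $\bA$ as well as $\cA$, and we impose smoothness on log-probabilities instead of probabilities.}

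We consider the three sampling schemes of BH. In each of them $\kappa$ is the identity.

\begin{example}[Sampled Networks]\label{ex:samp}
Each pair is observed with probability at least $1/C$, independently of the other pairs and of the network.
\end{example}

\begin{example}[Censored Network Data]\label{ex:cens}
The network is directed, and there is a cap $\bar n\ge2$. Individuals with fewer than $\bar n$ links report all of them. The others report $\bar n$ of their links.
\end{example}

\begin{example}[Misclassification]\label{ex:mis}
Given $\bA$, pairs are misreported independently, with probabilities that depend on $\bA$ only through the status of the pair. The false positive probability is at most $Cd_m/N_m$. The false positive and false negative probabilities add up to at most $1-1/C$.
\end{example}

Assumption~\ref{as:first} does not restrict density, because $\brho$ can be rescaled. In Example~\ref{ex:samp}, let links be logistic with index $\log(d_n/N_m)+\bw_{ij}'\boldsymbol\varrho$, where $\bw_{ij}$ is bounded and $1\le d_n\le CN_m$. Suppose that the information matrix, divided by $nd_n$, has a positive definite limit. The logit estimator is then asymptotically normal at rate $\sqrt{nd_n}$, so (i) holds for $\brho=\sqrt{d_n}\,\boldsymbol\varrho$. The score of a cell is $d_n^{-1/2}$ times a sum of independent, bounded, centered terms of total variance $O(d_n)$, so its moments are bounded. The second and third derivatives of $\ell_u$ are bounded too, so (ii) holds.

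\subsection{Dominant Individuals}

The next assumption replaces the bound on group sizes. Let $\ddot\bG$ be an independent copy of $\bG$ given $\kappa(\cA)$.

\begin{assumption}[No dominant individuals]\label{as:dom}
For some $\lambda\in(\bar\alpha,1)$, the centrality vector $\mathbf b'=\one'(\bI+\ddot\bG)(\bI-\lambda\bG)^{-1}$ satisfies $n^{-1}\sum_i\E b_i^\nu\le C$.
\end{assumption}

Spatial econometrics usually bounds every column sum of $(\bI-\alpha\bG)^{-1}$; see \citet{PY} for a discussion. Such a bound typically fails in large sparse random networks, where the largest in-degree diverges. Assumption~\ref{as:dom} bounds only an average, and it comes at no cost in the usual models.

\begin{lemma}\label{le:dom}
Under Assumption~\ref{as:cells}, Assumption~\ref{as:dom} holds for every $\lambda<1$ and every $\nu$ in each of the following cases.
\begin{enumerate}
\item[(a)] Group sizes are bounded. More generally, links have bounded length in a metric whose balls of radius $r$ contain at most $C(1+r)^C$ individuals.
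\item[(b)] Each pair is assigned to the cell of the sender, and $\E g_{ij}\le C/N_m$ for $i,j$ in group $m$.
\item[(c)] The network is regular.
\end{enumerate}
\end{lemma}

\section{Simulated Estimators}\label{sec:est}

A \emph{draw} is a network simulated from $\prod_u p_u(\cdot\mid\kappa_u(\cA_u),\hat\brho)$ and then row-normalized. Draws are independent given the data. We write $P$ for the joint law of the data and the draws, and $P_0$ for the law that would obtain if the draws used $\brho_0$. All expectations and variances involving draws are taken under $P_0$.

The SGMM of BH uses draws $\dot\bG^{(r)}$, $\ddot\bG^{(s)}$, and $\dddot\bG^{(t)}$, with $r\le R$, $s\le S$, and $t\le T$. Let $\dot\bZ^{(r)}=[\one,\bX,\dot\bG^{(r)}\bX,(\dot\bG^{(r)})^2\bX,\dots]$ have a fixed number of columns, and put
\begin{equation}\label{eq:gmm}
\mb(\bth)=\frac1{nRST}\sum_{r,s,t}\dot\bZ^{(r)\prime}(\bI-\alpha\ddot\bG^{(s)})\big(\by-\bmu(\bth,\dddot\bG^{(t)})\big).
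\end{equation}
The estimator minimizes $\mb'\bW_n\mb$ over $\Theta$, where $\bW_n$ converges in probability to a positive definite $\bW_0$. Its identification condition is
\begin{equation}\label{eq:idg}
|\E\mb(\bth)|\ge|\bth-\bth_0|/C\quad\text{for all $\bth\in\Theta$ and all large $n$.}
\end{equation}
BH assume that $\lim\E\mb$ vanishes only at $\bth_0$ and has a Jacobian of full rank there. This implies \eqref{eq:idg}, because $\Theta$ is compact and the second derivatives of $\E\mb$ are uniformly bounded.

Condition \eqref{eq:idg} depends on the instruments. To avoid them, one would like to fit $\by$ directly to its conditional mean
\[
\bar\bmu(\bth)=\E[\bmu(\bth,\bG)\mid\kappa(\cA)].
\]
Replacing $\bar\bmu$ by one draw would add the simulation variance to the sum of squares, and this variance depends on $\bth$. A product of residuals from two \emph{different} draws has no such bias. For $R\ge2$, the SLS estimator therefore minimizes over $\Theta$
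\begin{equation}\label{eq:sls}
\mathcal Q(\bth)=\frac1{nR(R-1)}\sum_{r\ne s}\big(\by-\bmu(\bth,\dot\bG^{(r)})\big)'\big(\by-\bmu(\bth,\dot\bG^{(s)})\big).
\end{equation}
It requires only that different parameters give different conditional means:
\begin{equation}\label{eq:id}
\|\bar\bmu(\bth)-\bar\bmu(\bth_0)\|_n\ge|\bth-\bth_0|/C\quad\text{for all $\bth\in\Theta$ and all large $n$.}
\end{equation}

To treat both estimators at once, set $\mb=\nabla\mathcal Q$ and $\bW_0=\bI$ in the case of SLS. Let $\bq_n$ be $n^{-1/2}$ times the gradient at $\brho_0$ of the log-probability of all the draws. Define
\begin{gather*}
\bs_n=\sqrt n\,\mb(\bth_0),\qquad \bH_n=\E\frac{\partial\mb(\bth_0)}{\partial\bth'},\qquad \bGa_n=\E[\bs_n\bq_n'],\\
\bJ_n=-(\bH_n'\bW_0\bH_n)^{-1}\bH_n'\bW_0,\qquad
\bSi_n=\bJ_n\big\{\Var(\bs_n+\bGa_n\bar\bpsi_n)+\bGa_n\bV_\rho\bGa_n'\big\}\bJ_n'.
\end{gather*}

\begin{theorem}[Networks of any size]\label{th:main}
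Suppose that Assumptions~\ref{as:cells}--\ref{as:dom} hold. Let $\hat\bth$ be either
\begin{enumerate}
\item[(a)] the SGMM estimator, for any fixed $R,S,T\ge1$, under \eqref{eq:idg}; or
\item[(b)] the SLS estimator, for any fixed $R\ge2$, under \eqref{eq:id}.
\end{enumerate}
Then $\bSi_n$ is bounded, and $\sqrt n(\hat\bth-\bth_0)\to_d N(\zero,\bSi)$ along every subsequence on which $\bSi_n\to\bSi$. In particular, $\hat\bth$ is $\sqrt n$-consistent. If also $\Var(\beps\mid\bA,\cA)\succeq\bI/C$, then $\bSi_n\succeq\bI/C$ for large $n$, and
\[
\bSi_n^{-1/2}\sqrt n(\hat\bth-\bth_0)\to_d N(\zero,\bI).
\]
Finally, \eqref{eq:idg} implies \eqref{eq:id}.
\end{theorem}

Two difficulties arise in the proof. The first is that the moment is no longer a sum over independent groups: one missing link moves the outcome of everyone who has a path to it. We bound the effect of deleting a cell by its centrality. We then show that the interactions of a cell with \emph{all} other cells add up to a quantity of the same order. This is what makes the martingale central limit theorem applicable.

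The second is that the draws are discontinuous in $\hat\brho$. BH deal with this by bracketing, which relies on independent groups. We observe instead that drawing at $\hat\brho$ rather than $\brho_0$ is a contiguous change of measure. Its only effect on the limit is the shift $\bGa_n\sqrt n(\hat\brho-\brho_0)$.

The exponent in Assumption~\ref{as:dom} cannot be lowered.

\begin{proposition}[Sharpness]\label{pr:sharp}
There is a design with independent links that satisfies Assumptions~\ref{as:cells}--\ref{as:first}, condition \eqref{eq:idg}, and Assumption~\ref{as:dom} with exponent $2$, in which $\sqrt n(\hat\bth-\bth_0)$ has a limit that is not normal for the SGMM.
\end{proposition}

\subsection{Inference}

With one network, standard errors cannot be clustered by group. Under homoskedasticity, a fixed number $B\ge1$ of simulated samples gives valid intervals. The use of Student's distribution follows the cheap bootstrap of \citet{Lam}.

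\begin{algorithm}\label{al:boot}
Let $\hat\bV_\rho$ be a consistent estimator of $\bV_\rho$ computed from $\cA$.
\begin{enumerate}
\item Take one more draw $\bG^\circ$ and a vector $\be^\circ\sim N(\zero,\bI)$. Set
\[
\hat\sigma^2=\max\{0,\,|\by|^2-|\bmu(\hat\bth,\bG^\circ)|^2\}\big/|(\bI-\hat\alpha\bG^\circ)^{-1}\be^\circ|^2 .
\]
\item For $b=1,\dots,B$, independently, draw $\brho_b\sim N(\hat\brho,\hat\bV_\rho/n)$, a network at $\brho_b$, and errors from $N(\zero,\hat\sigma^2\bI)$. Generate outcomes from \eqref{eq:lim} at $\hat\bth$.
\item Compute the estimator $\hat\bth_b$ from these outcomes, using new draws at $\hat\brho$ and the same $\bW_n$.
\end{enumerate}
\end{algorithm}

\begin{proposition}[Confidence intervals]\label{pr:boot}
In case (a) or (b) of Theorem~\ref{th:main}, suppose that $\kappa$ is the identity, that $\Var(\beps\mid\bA,\cA)=\sigma^2\bI$ for a fixed $\sigma>0$, and that $\E[|\varepsilon_i|^{2\nu}\mid\bA,\cA]\le C$. Then, for every $\ba\ne\zero$,
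\[
\ba'(\hat\bth-\bth_0)\Big/\Big(B^{-1}\sum_b\{\ba'(\hat\bth_b-\hat\bth)\}^2\Big)^{1/2}\to_d t_B .
\]
\end{proposition}

\section{Identification}\label{sec:id}

In their Online Appendix C.1, BH report that the concentrated SGMM objective is strictly convex in their simulations, and suggest that its zero is likely to be unique. It need not be.

\begin{proposition}[A spurious root]\label{pr:root}
There is a design with groups of two, independent links, one covariate, and instruments $[\one,\bX,\dot\bG\bX,\dot\bG^2\bX]$, with the following properties. Condition \eqref{eq:id} holds and $\lim\bH_n$ has full rank for the SGMM, but $\lim\E\mb(\bth)=\zero$ at some $\bth\ne\bth_0$.
\end{proposition}

Hence \eqref{eq:id} is strictly weaker than \eqref{eq:idg}. It remains to determine when \eqref{eq:id} holds. A researcher who observed the network would form the conditional mean of the regressors in \eqref{eq:lim},
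\[
\bU=[\bG\bmu(\bth_0,\bG),\ \one,\ \bX,\ \bG\bX],
\]
and impose the usual rank condition \citep[cf.][]{Lee}:
\begin{equation}\label{eq:rank}
n^{-1}\E[\bU'\bU]\succeq\bI/C\quad\text{for all large $n$.}
\end{equation}
We assume that the characteristics vary within groups. With $\bar\bx_m$ the mean in group $m$,
\begin{equation}\label{eq:cov}
n^{-1}\sum_m\sum_{i\in m}(\bx_i-\bar\bx_m)(\bx_i-\bar\bx_m)'\succeq\bI/C .
\end{equation}

\begin{theorem}[Identification]\label{th:id}
Suppose that Assumptions~\ref{as:cells} and~\ref{as:exo} and condition \eqref{eq:cov} hold. Suppose that the network is regular with $d_m=d_n$ for all $m$, and is observed as in Example~\ref{ex:samp}, \ref{ex:cens}, or~\ref{ex:mis}. Then \eqref{eq:id} is equivalent to \eqref{eq:rank}. If $d_n$ is bounded, both are equivalent to
\begin{equation}\label{eq:prim}
(c_0,\ \alpha_0\bbe_0+\bga_0)\ne\zero .
\end{equation}
\end{theorem}

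The theorem allows any group sizes $N_m\ge3$ and any positive sampling rate. Condition \eqref{eq:prim} cannot be improved. If it fails, then $\bmu(\bth,\bG)=\bX\bbe_0$ at $(c,\bbe,\bga)=(0,\bbe_0,-\alpha\bbe_0)$ for every $\alpha$ and every network. Mean outcomes then say nothing about $\alpha$.

The reason for the equivalence depends on the density. With large degrees, the mean outcome hardly depends on which links are realized, so little is lost by not seeing them. With bounded degrees, a positive share of individuals are isolated or lie on short closed-off paths, and these individuals identify $\bth$. Sampled or misclassified data do not tell us who they are. We can, however, estimate the indicator of each such configuration without bias and with a controlled variance, and this is enough.

Combining the two theorems with Lemma~\ref{le:dom} gives a result that needs neither a bound on group sizes nor an identification condition beyond the one for complete data.

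\begin{corollary}
In the setting of Theorem~\ref{th:id}, suppose that Assumption~\ref{as:first} holds. Under the complete-data rank condition \eqref{eq:rank}, the SLS estimator with two draws is $\sqrt n$-consistent and asymptotically normal in the sense of Theorem~\ref{th:main}. With bounded expected degrees, \eqref{eq:prim} suffices.
\end{corollary}

\section{Conclusion}\label{sec:end}

Peer effects can be estimated at the parametric rate from partial data on one network or on many, with a fixed number of simulated networks. Under the three standard sampling schemes, the rank condition for complete data is all that identification requires.

Our results have limits. We make no claim of efficiency. The interaction matrix is row-normalized, there are no group fixed effects, and the first stage is parametric. Our confidence intervals assume homoskedasticity. Finally, dense networks often violate \eqref{eq:rank} even when they are fully observed \citep{WJ}, and we do not study the slower rates that may be available in that case.

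\appendix

\section{Appendix: Proof of Theorem~\ref{th:main}}\label{app:main}

We use three standard results.
\begin{itemize}
\item \emph{Efron--Stein} \citep[Theorem 3.1]{BLM}. If $F$ is a square integrable function of independent variables $\xi_u$, and $F_u$ is a function of all of them except $\xi_u$, then $\Var F\le\sum_u\E(F-F_u)^2$.
\item \emph{Martingale limit theorem} \citep[Theorem 3.2]{HH}. If a martingale difference array satisfies $\E\max_uD_{nu}^2\to0$ and $\sum_uD_{nu}^2\to_p\sigma^2$, a constant, then $\sum_uD_{nu}\to_dN(0,\sigma^2)$.
\item \emph{Le Cam's lemmas} \citep[Lemma 6.4 and Theorem 6.6]{vdV}. Suppose that $(Y_n,dP/dP_0)\to_d(Y,\Lambda)$ under $P_0$, with $\E\Lambda=1$. Then $P$ is contiguous to $P_0$. Under $P$, $Y_n$ converges to the law that gives a set $\mathcal B$ the probability $\E[1\{Y\in\mathcal B\}\Lambda]$.
\end{itemize}
Let $\xi_u$ consist of $(\bA_u,\cA_u,\beps_u)$ and the draws of $\bA_u$. Under $P_0$, the $\xi_u$ are independent. We write $\one_u$ for the indicator vector of cell $u$.

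\subsection{Limit theorems for network statistics}

A \emph{word} is a product $\bG_1^k$ or $\bG_2\bG_1^k$, with $k\ge0$, where $\bG_1$ and $\bG_2$ are distinct members of the list formed by $\bG$ and the draws. A \emph{monomial} is a statistic
\[
F=(\bPi\bw)'(\tilde\bPi\tilde\bw),
\]
where $\bPi$ and $\tilde\bPi$ are words. The entries $w_i$ and $\tilde w_i$ must be functions of the $\xi_u$ of the cell of $i$, and $\E[|w_i\tilde w_j|^\nu\mid\text{all networks}]\le C$. The \emph{length} $\ell$ of $F$ is the total number of matrices in its two words.

Let $B_u$ be the sum of $\one'\bPi_0\one_u$ over the initial subproducts $\bPi_0$ of $\bPi$ and of $\tilde\bPi$, including the identity. Any two distinct matrices in the list have the joint law of $(\ddot\bG,\bG)$. The $i$-th entries of $\one'\bG^k$ and $\one'\ddot\bG\bG^k$ are at most $\lambda^{-k}b_i$. So Assumption~\ref{as:dom} gives
\begin{equation}\label{eq:Bu}
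\sum_u\E B_u^\nu\le Cn\lambda^{-\nu\ell}.
\end{equation}

Let $F^{-u}$ be $F$ computed after deleting the members of cell $u$ and all links to or from them, and renormalizing the rows. It does not depend on $\xi_u$, since every pair assigned to $u$ involves a member of $u$. Define $F^{-uv}$ by deleting two cells. Put $\Delta_uF=F-F^{-u}$ and $\Delta_{uv}F=F-F^{-u}-F^{-v}+F^{-uv}$.

\begin{lemma}[Influence of a cell]\label{le:infl}
Conditionally on all networks, the $L^\nu$ norm of $\Delta_uF$ is at most $CB_u$, with $C$ independent of $\ell$. That of $\sum_{v\ne u}|\Delta_{uv}F|$ is at most $C_\ell B_u$, for a constant $C_\ell$ that depends on $\ell$.
\end{lemma}

\begin{proof}
Write $\bPi=\bG_1\cdots\bG_k$, now numbering the factors from the left. Regard $\bG_t^{-u}$ as an $n\times n$ matrix with zero rows and columns on cell $u$. Let $\mathbf P=\bI-\operatorname{diag}(\one_u)$, so that $\bPi^{-u}=\bG_1^{-u}\cdots\bG_k^{-u}\mathbf P$.

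Removing a share $s$ of the friends of an individual changes her row by at most $2s$ in $\ell^1$ norm. Hence the absolute row sums of $\bG_t-\bG_t^{-u}$ are at most the entries of $2(\one_u+\bG_t\one_u)$. Moreover,
\[
\bPi-\bPi^{-u}=\sum_{t=1}^k\bG_1\cdots\bG_{t-1}(\bG_t-\bG_t^{-u})\bG_{t+1}^{-u}\cdots\bG_k^{-u}\mathbf P+\bPi(\bI-\mathbf P).
\]
All the $\bG_t$ and $\bG_t^{-u}$ are substochastic. So the absolute entries of $\bPi-\bPi^{-u}$ add up to at most $4\sum_{t=0}^k\one'\bG_1\cdots\bG_t\one_u$, and similarly for $\tilde\bPi$. Thus $\Delta_uF$ is a linear combination of products $w_i\tilde w_j$ whose coefficients have absolute sum at most $4B_u$. Minkowski's inequality gives the first claim.

For the second, expand $F=\sum_\pi W(\pi)\,w_{i(\pi)}\tilde w_{j(\pi)}$. Here $\pi$ is a pair of paths that leave a common root, follow the links of the two words, and end at $i(\pi)$ and $j(\pi)$. Its weight $W(\pi)$ is the product of the $\ell$ matrix entries used. For step $t$ of $\pi$, let $s_t^u$ be the share of the departing individual's friends who are in cell $u$, in the network used at that step. Define
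\[
e_u(\pi)=\#\{\text{visits of $\pi$ to cell $u$}\}+\sum_ts_t^u .
\]
Then $\sum_ue_u(\pi)\le2\ell+1$. By substochasticity, $\sum_\pi W(\pi)e_u(\pi)\le2B_u$.

Deleting one or two cells sets the weight of $\pi$ to zero if $\pi$ visits them. Otherwise it multiplies the weight by $\phi(s)=\prod_t(1-s_t)^{-1}$, with $s$ equal to $s^u$, $s^v$, or $s^u+s^v$. In that case each departing individual keeps at least one friend and loses at most $2L$. So $s_t\le2L/(2L+1)$, and on this range the first two derivatives of $\phi$ are bounded by $C_\ell$.

The second difference of the weight, divided by $W(\pi)$, equals
\begin{itemize}
\item $1$ if $\pi$ visits both cells;
\item $\phi(0)-\phi(s^v)$ if it visits only $u$, and symmetrically if it visits only $v$;
\item $\phi(0)-\phi(s^u)-\phi(s^v)+\phi(s^u+s^v)$ if it visits neither.
\end{itemize}
In each case its absolute value is at most $C_\ell e_u(\pi)e_v(\pi)$. Summing over $v$ gives
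\[
\sum_{v\ne u}|\Delta_{uv}F|\le C_\ell\sum_\pi W(\pi)e_u(\pi)\,|w_{i(\pi)}\tilde w_{j(\pi)}|,
\]
and Minkowski's inequality applies again.
\end{proof}

A \emph{series} is a sum $F(\vartheta)=\sum_ka_k(\vartheta)F_k$ of monomials with lengths $\ell_k$, where $\vartheta$ ranges over a compact convex set. The coefficients do not depend on $n$. We require $\sum_k\lambda^{-\ell_k}\sup_\vartheta|\partial a_k(\vartheta)|<\infty$ for every partial derivative $\partial$, including that of order zero. Derivatives of series are series.

\begin{lemma}[Limit theorems]\label{le:clt}
(a) For a series, $\sup_\vartheta|\E F|=O(n)$ and $\E\sup_\vartheta|F-\E F|=O(\sqrt n)$.

(b) Let $F$ be a series at a fixed $\vartheta$, plus a sum $\sum_uf_u(\xi_u)$ with $\sum_u\E|f_u|^\nu\le Cn$. Then $\Var F=O(n)$. If $\E[F\mid\kappa(\cA)]=0$ and $\Var F/n\to\sigma^2$, then the law of $F/\sqrt n$ given $\kappa(\cA)$ converges weakly, in probability, to $N(0,\sigma^2)$.
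\end{lemma}

\begin{proof}
By substochasticity, $|\E F_k|\le Cn$. By Efron--Stein, Lemma~\ref{le:infl}, and \eqref{eq:Bu}, the standard deviation of $F_k$ is at most $C\sqrt n\,\lambda^{-\ell_k}$. Summing over $k$ gives (a) and the variance bound in (b).

The same bound shows that the tail of the series, centered at its mean given $\kappa(\cA)$ and divided by $\sqrt n$, is small in $L^2$ uniformly in $n$. It is therefore enough to treat $F-\E[F\mid\kappa(\cA)]$ for a finite series, along a subsequence on which its variance divided by $n$ converges. We again call the limit $\sigma^2$. Constants may now depend on the lengths. Let deletion of cell $u$ also remove the term $f_u$, which then contributes nothing to second differences. By Lemma~\ref{le:infl} and \eqref{eq:Bu},
\begin{equation}\label{eq:diffs}
\sum_u\E|\Delta_uF|^\nu\le Cn,\qquad \sum_v\E\Big(\sum_{u\ne v}|\Delta_{uv}F|\Big)^2\le Cn .
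\end{equation}

Let $\E_u$ denote expectation given $\kappa(\cA),\xi_1,\dots,\xi_u$. The $\xi_u$ remain independent given $\kappa(\cA)$. Hence
\[
F-\E_0F=\sum_uD_u,\qquad D_u=(\E_u-\E_{u-1})F=(\E_u-\E_{u-1})\Delta_uF .
\]
By \eqref{eq:diffs}, $\sum_u\E|D_u|^\nu\le Cn$. It follows that $\E\max_uD_u^2=o(n)$.

We show that $\sum_uD_u^2$ concentrates. Let $K=n^{1/4}$, $\chi(x)=\min\{x^2,K^2\}$, and $Y=\sum_u\chi(D_u)$. Then $\E|\sum_uD_u^2-Y|\le CK^{2-\nu}n=o(n)$. The variable
\[
Y_v=\sum_{u\ne v}\chi\big((\E_u-\E_{u-1})(F^{-v}-F^{-uv})\big)
\]
does not depend on $\xi_v$. Since $\chi$ is $2K$-Lipschitz and $\chi(x)\le K|x|$,
\[
|Y-Y_v|\le K|D_v|+2K\sum_{u\ne v}(\E_u+\E_{u-1})|\Delta_{uv}F| .
\]
For nonnegative variables $g_u$ and $Z$, Doob's inequality gives
\[
\E\Big[Z\sum_u\E_ug_u\Big]=\E\sum_ug_u\E_uZ\le2\|Z\|_{L^2}\Big\|\sum_ug_u\Big\|_{L^2}.
\]
So $\|\sum_u\E_ug_u\|_{L^2}\le2\|\sum_ug_u\|_{L^2}$, and likewise with $\E_{u-1}$. Efron--Stein and \eqref{eq:diffs} now yield $\Var Y\le CK^2n=o(n^2)$. Therefore $n^{-1}\sum_uD_u^2\to\sigma^2$ in $L^1$.

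The expectations of $n^{-1}\max_uD_u^2$ and of $|n^{-1}\sum_uD_u^2-\sigma^2|$ given $\kappa(\cA)$ thus tend to zero in probability. Along any subsequence on which they do so almost surely, the martingale limit theorem applies conditionally on $\kappa(\cA)$. This proves (b).
\end{proof}

\subsection{The moment function and the first stage}

Expand $\by$ and $\bmu$ in powers of the interaction matrix. This shows that $n\mathcal Q(\bth)-\by'\by$ and each coordinate of $n\mb(\bth)$ are series on the convex hull of $\Theta$. Indeed, there are $O(\ell+1)$ monomials of length $\ell$. Their coefficients and derivatives are bounded by $\bar\alpha^\ell$ times a polynomial in $\ell$, and $\bar\alpha<\lambda$.

Under $P_0$ and given $\kappa(\cA)$, the draws are independent of one another and of $\by$, and $\by$ has mean $\bar\bmu(\bth_0)$. For \eqref{eq:gmm} and \eqref{eq:sls}, respectively, we obtain
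\begin{align}
\E[\mb(\bth)\mid\kappa(\cA)]&=n^{-1}\E[\dot\bZ'(\bI-\alpha\ddot\bG)\mid\kappa(\cA)]\,\big(\bar\bmu(\bth_0)-\bar\bmu(\bth)\big),\label{eq:Em}\\
\E[\mathcal Q(\bth)-\mathcal Q(\bth_0)\mid\kappa(\cA)]&=n^{-1}|\bar\bmu(\bth)-\bar\bmu(\bth_0)|^2.\label{eq:EQ}
\end{align}
In both cases $\E[\bs_n\mid\kappa(\cA)]=\zero$. The entries in row $i$ of $(\bI-\alpha\ddot\bG)'\dot\bZ$ are bounded by $Cb_i$. So \eqref{eq:Em} and the Cauchy--Schwarz inequality give $|\E\mb(\bth)|\le C\|\bar\bmu(\bth)-\bar\bmu(\bth_0)\|_n$. This proves that \eqref{eq:idg} implies \eqref{eq:id}.

\begin{lemma}[Drawing at $\hat\brho$]\label{le:lecam}
$P$ is contiguous to $P_0$. Along any subsequence on which the covariance matrix of $(\bs_n,\bq_n,\bar\bpsi_n)$ converges, $\bs_n$ converges under $P$ to a centered normal law with variance $\lim\{\Var(\bs_n+\bGa_n\bar\bpsi_n)+\bGa_n\bV_\rho\bGa_n'\}$.
\end{lemma}

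\begin{proof}
The covariance matrix is bounded by Lemma~\ref{le:clt}(b), so it suffices to work along such a subsequence. Let $\bh_n=\sqrt n(\hat\brho-\brho_0)$. The density $dP/dP_0$ is the ratio of the probabilities of the draws at $\hat\brho$ and at $\brho_0$. Under $P_0$, Assumption~\ref{as:first}(ii), a Taylor expansion, Chebyshev's inequality, and the information equality give
\[
\log(dP/dP_0)=\bh_n'\bq_n-\tfrac12\bh_n'\Var(\bq_n)\bh_n+o_p(1).
\]

By Lemma~\ref{le:clt}(b) and the Cram\'er--Wold device, $(\bs_n,\bq_n,\bar\bpsi_n,\bet_n)$ converges under $P_0$ to a centered Gaussian vector $(\bs,\bq,\bpsi,\bet)$, with $\bet$ independent of the rest. Since $\bq_n$ has mean zero given the data, $\bq$ is independent of $\bh=\bet+\bpsi$. Thus $\Lambda=\exp\{\bh'\bq-\frac12\bh'\Var(\bq)\bh\}$ has mean one given $\bh$, and contiguity follows.

Given $\bh$, the pair $(\bs,\bq)$ is Gaussian with cross-covariance $\bGa=\lim\bGa_n$. Weighting by $\Lambda$ therefore leaves the law of $\bh$ unchanged and shifts the conditional law of $\bs$ by $\bGa\bh$. By Le Cam's lemmas, the limit of $\bs_n$ under $P$ is the law of $\bs+\bGa\bpsi+\bGa\bet$.
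\end{proof}

\subsection{Consistency and asymptotic normality}

By Lemma~\ref{le:clt}(a), the functions $\mb$, $\partial\mb/\partial\bth'$, and $\mathcal Q-\mathcal Q(\bth_0)$ are within $O_p(n^{-1/2})$ of their expectations, uniformly in $\bth$. These expectations have uniformly bounded derivatives. By contiguity, the approximations also hold under $P$.

Consistency now follows from \eqref{eq:idg} for the SGMM, and from \eqref{eq:id} and \eqref{eq:EQ} for SLS. The same conditions bound the smallest singular value of $\bH_n$ away from zero. So $\bJ_n$ and $\bSi_n$ are bounded. Since $\bth_0$ is interior, the first-order condition holds with probability tending to one, and a mean value expansion gives
\begin{equation}\label{eq:lin}
\sqrt n(\hat\bth-\bth_0)=\bJ_n\bs_n+o_p(1).
\end{equation}
Lemma~\ref{le:lecam}, applied along further subsequences, yields the limit distribution.

It remains to bound $\bSi_n$ from below. Let $\bPhi=(\bI-\alpha_0\bG)^{-1}$, so that $\partial\bmu(\bth_0,\bG)/\partial\bth'=\bPhi\bU$. For both estimators, $\mb(\bth_0)$ depends on $\by$ through a term $n^{-1}\bz'\by$, where $\bz$ is a function of the draws. Differentiating \eqref{eq:Em} once or \eqref{eq:EQ} twice gives $\bH_n=-n^{-1}\E[\bz'\bPhi\bU]$. Now $\bJ_n\bH_n=-\bI$, and $\bU$ has bounded entries. So, for a unit vector $\ba$,
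\[
1=n^{-1}\E[(\bPhi'\bz\bJ_n'\ba)'\bU\ba]\le C\|\bPhi'\bz\bJ_n'\ba\|_n .
\]
The term $n^{-1/2}\ba'\bJ_n\bz'\bPhi\beps$ is uncorrelated with the rest of $\ba'\bJ_n(\bs_n+\bGa_n\bar\bpsi_n)$. If $\Var(\beps\mid\bA,\cA)\succeq\bI/C$, its variance is at least $\|\bPhi'\bz\bJ_n'\ba\|_n^2/C$. Hence $\ba'\bSi_n\ba\ge1/C$, and the standardized limit follows by passing to subsequences. \qed

\section{Appendix: Proof of Lemma~\ref{le:dom}}

Let $\be_j$ be the $j$-th unit vector. It suffices to show that
\[
n^{-1}\sum_j\E\big(\one'(\bI+\ddot\bG)\bG^k\be_j\big)^\nu
\]
is bounded by a polynomial in $k$, uniformly in $n$. Minkowski's inequality then allows us to sum against $\lambda^k$.

\emph{Case (a).} The entries of $\bG^k$ and $\ddot\bG\bG^k$ are at most one. Those in column $j$ vanish outside a ball of radius $C(k+1)$ around $j$.

\emph{Case (b).} Fix an integer $r\ge\nu$, an individual $j$ in a group of size $N$, and a product $\bPi=\bG_1\cdots\bG_k$ with factors in $\{\bG,\ddot\bG\}$. Given the matrices, run $r$ independent walkers, one after another. Each starts at a uniformly chosen member of the group, takes step $t$ according to $\bG_t$, and dies if it meets a zero row. Then $\E(\one'\bPi\be_j)^r$ equals $N^r$ times the unconditional probability that all walkers end at $j$.

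Call a cell \emph{marked} if it contains $j$ or has already been visited. There are never more than $r(k+1)+1$ marked cells. To end at $j$, a walker must at some time be placed in a cell that is already marked. Until this first happens, each of its steps leaves a cell whose rows no earlier step has used. These rows are independent of the past, so the step leads to any given individual with probability at most $C/N$. The same bound holds for the starting point. Given the earlier walks, a walker thus ends at $j$ with probability at most $Cr(k+1)^2/N$. Hence $\|\one'\bPi\be_j\|_{L^r}\le Cr(k+1)^2$.

\emph{Case (c).} Consider one group, with size $N$ and degree parameter $d$. Let $Y$ be the degree of an individual, possibly leaving out one pair. It is a sum of independent indicators with mean of order $d\ge1$. Chernoff bounds give, for every $r>0$,
\begin{equation}\label{eq:deg}
\E Y^r\le C_rd^r,\qquad \E(1+Y)^{-r}\le C_rd^{-r}.
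\end{equation}
We have $g_{ij}=a_{ij}/(1+Y_{ij})$, where $Y_{ij}$ counts the other links of $i$. So $\E g_{ij}\le C/N$, and the directed case follows from (b).

In the undirected case, $Y_{ij}$ is independent of all links of $j$. Conditioning on these links and using Minkowski's inequality and \eqref{eq:deg} shows that all moments of the column sums of $\bG$ are bounded. The same is true for $\ddot\bG$, which has the same law. So the entries of $\mathbf v=\one+\ddot\bG'\one$ have bounded moments, which settles $k=0$.

For $k\ge1$, put $f_i=v_i/n_i$, with $f_i=0$ if $n_i=0$. Since $n_i(\bG^k)_{ij}=n_j(\bG^k)_{ji}$, we have $\mathbf v'\bG^k\be_j=n_j(\bG^k\mathbf f)_j$. The same identity and Jensen's inequality give $\sum_jn_j(\bG^k\mathbf f)_j^{2\nu}\le\sum_jn_jf_j^{2\nu}$. By Cauchy--Schwarz, with sums over the group,
\[
\sum_j(\mathbf v'\bG^k\be_j)^\nu\le\Big(\sum_jn_j^{2\nu-1}\Big)^{1/2}\Big(\sum_{j:\,n_j>0}v_j^{2\nu}n_j^{1-2\nu}\Big)^{1/2}.
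\]
By \eqref{eq:deg} and two more uses of Cauchy--Schwarz, the expectation is at most
\[
C(Nd^{2\nu-1})^{1/2}(Nd^{1-2\nu})^{1/2}=CN,
\]
uniformly in $k$. Summing over groups completes the proof. \qed

\section{Appendix: Proof of Theorem~\ref{th:id}}

Put $\btau=\alpha\bbe+\bga$. Applying $\bI-\alpha\bG$ to both sides shows that
\begin{equation}\label{eq:delta}
\bde(\bth):=\bmu(\bth,\bG)-\bmu(\bth_0,\bG)=(\bI-\alpha\bG)^{-1}\bU(\bth-\bth_0).
\end{equation}
Condition \eqref{eq:id} is a lower bound on $\|\E[\bde(\bth)\mid\cA]\|_n$.

Let $\bw$ be a random vector with uniformly bounded entries. Jensen's inequality, Cauchy--Schwarz, and Lemma~\ref{le:dom} give
\begin{equation}\label{eq:cont}
\|\bG\bw\|_n^2\le n^{-1}\E\sum_j(\one'\bG\be_j)w_j^2\le C\|\bw\|_n .
\end{equation}
So $\|\bw\|_n\to0$ implies $\|\bG^k\bw\|_n\to0$ for each $k$. By dominated convergence, it also implies $\|(\bI-\alpha\bG)^{-1}\bw\|_n\to0$, uniformly in $|\alpha|\le\bar\alpha$.

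\subsection{Necessity}

If \eqref{eq:rank} fails, then $\|\bU\ba_n\|_n\to0$ along a subsequence, for some unit vectors $\ba_n$. Take $\bth_n=\bth_0+r\ba_n$, with $r>0$ fixed and small. Then $\|\bde(\bth_n)\|_n\to0$, and \eqref{eq:id} fails by Jensen's inequality. If \eqref{eq:prim} fails, the first column of $\bU$ is $\bG\bX\bbe_0$, and \eqref{eq:rank} fails. Thus \eqref{eq:id} implies \eqref{eq:rank}, which implies \eqref{eq:prim}.

Every subsequence has a further subsequence along which $d_n$ is bounded or tends to infinity. It remains to show that \eqref{eq:rank} implies \eqref{eq:id} when $d_n\to\infty$, and that \eqref{eq:prim} implies \eqref{eq:id} when $d_n$ is bounded.

\subsection{Sufficiency with growing degrees}

Let $\bar\bG=\E\bG$, and let $\bw$ be nonrandom with bounded entries. Then $(\bG\bw)_i$ is bounded, and it is the ratio of $d_n^{-1}\sum_ja_{ij}w_j$ to $d_n^{-1}n_i$. Both have variance $O(1/d_n)$, and the mean of the denominator is at least $1/C$. Hence $\|(\bG-\bar\bG)\bw\|_n\to0$, uniformly over such $\bw$. The identity
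\[
\bG^k\bw-\bar\bG^k\bw=\bG(\bG^{k-1}\bw-\bar\bG^{k-1}\bw)+(\bG-\bar\bG)\bar\bG^{k-1}\bw,
\]
together with \eqref{eq:cont} and induction, gives $\|\bG^k\bw-\bar\bG^k\bw\|_n\to0$ for each $k$.

By \eqref{eq:delta}, $\tilde\bde=\bde(\bth)/|\bth-\bth_0|$ has the form $\sum_k\bG^k\bw_k$. The $\bw_k$ are nonrandom, with entries at most $C(k+1)\bar\alpha^k$. So $\tilde\bde$ is within $o(1)$ of a nonrandom vector, and therefore $\|\tilde\bde-\E[\tilde\bde\mid\cA]\|_n\to0$, uniformly in $\bth$.

If \eqref{eq:id} failed, we would thus have $\|\tilde\bde\|_n\to0$ along a subsequence, for some $\bth_n$. By \eqref{eq:cont}, $\|(\bI-\alpha_n\bG)\tilde\bde\|_n\to0$. In view of \eqref{eq:delta}, this contradicts \eqref{eq:rank}.

\subsection{Sufficiency with bounded degrees}

A \emph{$t$-path} is a sequence $\pi=(i_0,\dots,i_t)$ of distinct members of one group, whose size we denote by $N$. We use $t\in\{0,1,2\}$ for directed networks and $t\in\{0,1\}$ for undirected ones. Let $E_\pi$ be the event that the $t$ links along $\pi$ are present and that the members of $\pi$ have no other links. In the directed case, only outgoing links are restricted. By regularity, $P(E_\pi)$ is of exact order $N^{-t}$. On $E_\pi$, the entry $\delta_{i_0}(\bth)$ equals a nonrandom number $\phi(\pi)$.

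\begin{lemma}\label{le:paths}
Let $\epsilon=\|\E[\bde(\bth)\mid\cA]\|_n$. For each $t$, let $\overline{\phi^2}_m$ be the average of $\phi(\pi)^2$ over the $t$-paths of group $m$. Then $\sum_m(N_m/n)\overline{\phi^2}_m\le C\epsilon^2$.
\end{lemma}

\begin{proof}
We first construct functions $h_\pi$ of $\cA$ such that
\begin{equation}\label{eq:h}
\E[h_\pi\mid\bA]=1\{E_\pi\},\qquad \sum_{\pi'}\E|h_\pi h_{\pi'}|\le CN^{-t},
\end{equation}
where $\pi'$ ranges over the $t$-paths with the same starting point as $\pi$.

In Example~\ref{ex:cens}, the event $E_\pi$ is observed, because each member of $\pi$ has fewer than $\bar n$ links. Take $h_\pi=1\{E_\pi\}$. The events $E_{\pi'}$ are disjoint, so \eqref{eq:h} holds.

In Examples~\ref{ex:samp} and~\ref{ex:mis}, let $r_e$ indicate that a link is reported for the pair $e$. Then $P(r_e=1\mid\bA)=f_e+k_ea_e$, with $f_e\le C/N$ and $k_e\ge1/C$. The variables $\tilde a_e=(r_e-f_e)/k_e$ are independent, both unconditionally and given $\bA$. They satisfy $\E[\tilde a_e\mid\bA]=a_e$ and $\E(|\tilde a_e|+\tilde a_e^2)\le C/N$. Put
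\[
h_\pi=\prod_{e\text{ required present}}\tilde a_e\ \prod_{e\text{ required absent}}(1-\tilde a_e).
\]
The first part of \eqref{eq:h} is immediate. The expectation $\E|h_\pi h_{\pi'}|$ factors over at most $6N$ pairs. A link of $\pi$ or $\pi'$ contributes at most $C/N$, and any other pair at most $1+C/N$. If $\pi'$ first departs from $\pi$ with $k$ steps left, the two paths have $t+k$ distinct links, since $t\le2$. There are at most $N^k$ such paths $\pi'$. This proves \eqref{eq:h}.

Fix $i$ and let $H=\sum_\pi\phi(\pi)h_\pi$, summing over the $t$-paths that start at $i$. By \eqref{eq:h},
\[
\E\big[H\,\E[\delta_i\mid\cA]\big]=\E[H\delta_i]=\sum_\pi\phi(\pi)^2P(E_\pi),\qquad \E H^2\le CN^{-t}\sum_\pi\phi(\pi)^2 .
\]
The second bound uses $2|\phi(\pi)\phi(\pi')|\le\phi(\pi)^2+\phi(\pi')^2$. By Cauchy--Schwarz,
\[
N^{-t}\sum_\pi\phi(\pi)^2\le C\,\E\big(\E[\delta_i\mid\cA]\big)^2 .
\]
Summing over $i$ proves the lemma.
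\end{proof}

For a function $f$ of the parameters, write $\df f=f(\bth)-f(\bth_0)$. By \eqref{eq:cov} and the boundedness of $\bX$, if $n^{-1}\sum_i(a+\bx_i'\mathbf v)^2=O(\epsilon^2)$, then $\mathbf v$ and $a$ are $O(\epsilon)$. All constants below are uniform in $\bth$ and $n$.

\emph{Directed networks.} Solving \eqref{eq:lim} along the path shows that $\phi(\pi)$ is the sum of the first $t+1$ of the terms
\[
\df c+\bx_{i_0}'\df\bbe,\qquad \df{\alpha c}+\bx_{i_1}'\df\btau,\qquad \df{\alpha^2c}+\bx_{i_2}'\df{\alpha\btau}.
\]
Apply Lemma~\ref{le:paths} for $t=0,1,2$ in turn. The last member of a uniformly chosen path is uniform in its group. So $\df c$, $\df\bbe$, $\df{\alpha c}$, $\df\btau$, and $\df{\alpha\btau}$ are all $O(\epsilon)$. Now
\begin{equation}\label{eq:alpha}
(\alpha-\alpha_0)(c_0,\btau_0)=\big(\df{\alpha c},\df{\alpha\btau}\big)-\alpha\big(\df c,\df\btau\big).
\end{equation}
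Under \eqref{eq:prim}, this gives $\df\alpha=O(\epsilon)$. Since $\bga=\btau-\alpha\bbe$, we conclude that $|\bth-\bth_0|\le C\epsilon$, which is \eqref{eq:id}.

\emph{Undirected networks.} The case $t=0$ again shows that $\df c$ and $\df\bbe$ are $O(\epsilon)$. Put $c^*=c/(1-\alpha)$ and $\btau^*=\btau/(1-\alpha^2)$. For $t=1$,
\[
\phi(\pi)=\bx_{i_0}'\df\bbe+\df{c^*}+\bx_{i_0}'\df{\alpha\btau^*}+\bx_{i_1}'\df{\btau^*}.
\]
Let $\mathbf S$ be the covariance matrix of the characteristics in a group of size $N\ge3$. Over ordered pairs of distinct members, the variance of $\bx_{i_0}'\mathbf v+\bx_{i_1}'\bw$ is
\[
\mathbf v'\mathbf S\mathbf v+\bw'\mathbf S\bw-\frac{2\,\mathbf v'\mathbf S\bw}{N-1}\ \ge\ \frac12(\mathbf v'\mathbf S\mathbf v+\bw'\mathbf S\bw).
\]
Lemma~\ref{le:paths} and \eqref{eq:cov} then show that $\df{\btau^*}$, $\df{\alpha\btau^*}$, and $\df{c^*}$ are $O(\epsilon)$. So is $\df{\alpha c^*}=\df{c^*}-\df c$. Identity \eqref{eq:alpha} also holds with $(c^*,\btau^*)$ in place of $(c,\btau)$, and it gives $\df\alpha=O(\epsilon)$. Then $\df\btau$ and $\df\bga$ are $O(\epsilon)$, and \eqref{eq:id} follows. \qed

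\section{Appendix: Proofs of the Propositions}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Start from a design with bounded groups and independent links that satisfies Theorem~\ref{th:main}(a). Take one covariate, the four instruments $[\one,\bX,\dot\bG\bX,\dot\bG^2\bX]$, $\alpha_0\ne0$, and convergent $\bH_n$ and $\bSi_n$.

Add one group made of a hub $h$ and $k=\lfloor\sqrt n\rfloor$ pairs $(i,i')$. The hub has no outgoing links. In each pair, $i$ and $i'$ name each other. In addition, $i$ names the hub with known probability $1/2$, independently across pairs, and these links are not observed. All covariates and errors in the group are zero, except that $\varepsilon_h=\pm1$ with equal probabilities. The hub has centrality $O(\sqrt n)$ and everyone else $O(1)$. So Assumption~\ref{as:dom} holds with exponent $2$.

The new group changes $\mb$ and its derivatives by $O(n^{-1/2})$, and $\E\mb(\bth_0)$ remains zero. Hence \eqref{eq:idg} and \eqref{eq:lin} still hold. The group affects only the first coordinate of $\bs_n$, to which it adds $n^{-1/2}$ times the average over draws of
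\[
\one'(\bI-\alpha_0\ddot\bG)\big(\bmu(\bth_0,\bG)-\bmu(\bth_0,\dddot\bG)\big)+\varepsilon_h\,\one'(\bI-\alpha_0\ddot\bG)\bPhi\be_h .
\]
The first term is a sum of $k$ independent, bounded, centered variables, so it is $o_p(\sqrt n)$.

For the second, let $w=\alpha_0/(2-\alpha_0^2)$. The entries $(i,i')$ of $\bPhi\be_h$ are $(w,\alpha_0w)$ if $i$ names the hub, and zero otherwise. Row $i$ of $\E\ddot\bG$ puts weight $3/4$ on $i'$ and $1/4$ on $h$. Row $i'$ contributes zero. So each pair contributes, on average,
\[
\frac w2-\alpha_0\Big(\frac{3\alpha_0w}{8}+\frac14\Big)=-\frac{\alpha_0^3}{8(2-\alpha_0^2)}\ne0 .
\]
By the law of large numbers and the invertibility of $\lim\bJ_n$, the limit of $\sqrt n(\hat\bth-\bth_0)$ is a normal vector plus an independent term $\varepsilon_h\mathbf v$ with $\mathbf v\ne\zero$. Its characteristic function has zeros, so it is not normal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:boot}]
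Add the new networks and the standard normal errors to the $\xi_u$. Under $P_0$, let every network be drawn at $\brho_0$. Write $\bze_b=\sqrt n(\brho_b-\hat\brho)$. In the limit, the $\bze_b$ are independent $N(\zero,\bV_\rho)$ vectors, independent of the other statistics under $P_0$. The proof of Lemma~\ref{le:lecam} applies, with local parameter $\bh_n+\bze_b$ for the network that generates sample $b$ and $\bh_n$ for all other draws. In particular, contiguity holds. We pass to a subsequence on which $\bH_n$ and all covariance matrices converge.

With moments of order $2\nu$, the statistic $|\by|^2$ is a series. Put $\pi_n=n^{-1}\E\operatorname{tr}(\bPhi'\bPhi)$. By Lemma~\ref{le:clt}(a) and the consistency of $\hat\bth$, the numerator and denominator of $\hat\sigma^2$, divided by $n$, are $\sigma^2\pi_n+o_p(1)$ and $\pi_n+o_p(1)$. Since $(\bI-\alpha_0\bG)\bPhi=\bI$, every column of $\bPhi$ has an entry of absolute value at least $1/2$. So $\pi_n\ge1/4$ and $\hat\sigma\to_p\sigma$.

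Let $\bs_{nb}(\bth,\varsigma)$ be $\sqrt n\,\mb(\bth)$ in sample $b$ when its outcomes are generated at $\bth$ with error scale $\varsigma$. It has mean zero under $P_0$ for every $(\bth,\varsigma)$. By Lemma~\ref{le:clt}(a), its derivatives are uniformly $O_p(1)$. Hence $\bs_{nb}(\hat\bth,\hat\sigma)=\bs_{nb}+o_p(1)$, where $\bs_{nb}=\bs_{nb}(\bth_0,\sigma)$. The criterion of sample $b$ has the same uniform approximation as the original one. So $\hat\bth_b$ is consistent, and an expansion around $\hat\bth$ gives
\[
\sqrt n(\hat\bth_b-\hat\bth)=\bJ_n\bs_{nb}+o_p(1).
\]

Under $P_0$ and given $\cA$, the vectors $\bs_n,\bs_{n1},\dots,\bs_{nB}$ are independent, centered, and have the same variance. By Lemma~\ref{le:clt}(b), their limits are independent copies of $\bs$, independent of $\bet$ and of the $\bze_b$.

Under $P$, the limit of $\bs_n$ is shifted by $\bGa\bet$. That of $\bs_{nb}$ is shifted by $\bGa\bet+\bGa^*(\bet+\bze_b)$, where $\bGa^*$ is the limiting covariance of $\bs_{nb}$ with the normalized score of the network that generates its outcomes. Now $\bs_{nb}$ has conditional mean zero whenever all its networks are drawn at a common $\brho$. Differentiating this identity in $\brho$ gives $\bGa+\bGa^*=\zero$. The shift is therefore $-\bGa\bze_b$.

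It follows that $\sqrt n(\hat\bth-\bth_0)$ and the $\sqrt n(\hat\bth_b-\hat\bth)$ converge jointly to $B+1$ independent $N(\zero,\bSi)$ vectors. The matrix $\bSi$ is positive definite by Theorem~\ref{th:main}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:root}]
Let $(\alpha_0,c_0,\beta_0,\gamma_0)=(0,0,0,1)$ and $\Theta=[-0.97,0.97]\times[-2,2]^3$. In every group, individual 1 is known to name individual 2. There are two types of groups, and within each type the two signs below are equally frequent.
\begin{itemize}
\item In a share $1-\epsilon$ of the groups, $\bX=\pm(0,1)'$ and individual 2 has no link.
\item In a share $\epsilon$, $\bX=\pm(2,-1)'$ and individual 2 names individual 1 with known probability $1/2$. This link is not observed.
\end{itemize}

In the first type, the expected moment per group is $(-2c,-\beta,1-\gamma,0)'$. The moments are linear in $(c,\beta,\gamma)$ for given $\alpha$. So, for small $\epsilon$, the first three equations have a unique solution $(c,\beta,\gamma)=(0,0,1)+O(\epsilon)$. It is continuous in $\alpha$, and the error is uniform on $|\alpha|\le0.97$.

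Only the second type enters the fourth equation. Let $\mathbf K$ be the $2\times2$ matrix that exchanges the two individuals. At $(c,\beta,\gamma)=(0,0,1)$,
\[
\E\dot\bG^2=\frac12\bI,\qquad \E\ddot\bG=\begin{pmatrix}0&1\\ 1/2&0\end{pmatrix},\qquad
\bar\bmu(\bth)-\bar\bmu(\bth_0)=\frac{\alpha(\bI+\alpha\mathbf K)\bX}{2(1-\alpha^2)} .
\]
By \eqref{eq:Em}, along the solution of the first three equations, the fourth moment per group is
\[
\epsilon\Big\{-\frac{\alpha f(\alpha)}{4(1-\alpha^2)}+O(\epsilon)\Big\},\qquad
f(\alpha)=\bX'(\bI-\alpha\E\ddot\bG)(\bI+\alpha\mathbf K)\bX=5-\alpha-\tfrac92\alpha^2 .
\]
We have $f(0.5)>0>f(0.96)$. For small $\epsilon$, all four equations therefore hold at some $\alpha\in(0.5,0.96)$.

At $\bth_0$, the derivative in $\alpha$ of the first three moments is $O(\epsilon)$, and that of the fourth is $-5\epsilon/4$. The other derivatives of the fourth moment are $O(\epsilon)$. So the determinant of the Jacobian is a nonzero multiple of $\epsilon$, plus $O(\epsilon^2)$.

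Finally, the mean outcomes in the first type are $c(1+\alpha)\pm\tau$ and $c\pm\beta$, with $\tau=\alpha\beta+\gamma$. So $\|\bar\bmu(\bth)-\bar\bmu(\bth_0)\|_n$ bounds $|c|$, $|\beta|$, and $|\gamma-1|$ up to a constant. The displayed difference of means in the second type then bounds $|\alpha|$. Thus \eqref{eq:id} holds.
\end{proof}

\end{document}
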